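# Lower semicontinuity for perfect plasticity coupled with damage, for every Sobolev exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the plastic potential of linearised elasto-plasticity coupled with damage is lower semicontinuous when the damage variables converge weakly in $W^{1,q}$, for every $q\ge1$ and in every dimension $n\ge 2$. The integrand may be any nonnegative lower semicontinuous function that is sublinear in the plastic strain, and the elastic strains need only converge weakly in $L^1$. In $W^{s,q}$, $0<s<1$, the same result holds exactly when $sq>1$. For damage variables that are only bounded in $BV$, we identify the set on which semicontinuity can be lost. As an application we prove the existence of quasistatic evolutions for every $q>1$, which includes $H^1$ damage in three dimensions.

## 1. Introduction

### 1.1. The problem

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be open, and let $\mathbb S$ be the space of symmetric $n\times n$ matrices. We call $H:\Omega\times\mathbb R^m\times\mathbb S\to[0,\infty]$ *admissible* if it is lower semicontinuous and each $H(x,a,\cdot)$ is convex, positively 1-homogeneous and zero at the origin. For a Borel map $\alpha:\Omega\to\mathbb R^m$, a bounded $\mathbb S$-valued measure $p$ and a Borel set $G$, put
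$$
\mathcal F(\alpha,p;G)=\int_G H\Big(x,\alpha(x),\frac{dp}{d|p|}(x)\Big)\,d|p|,\qquad \mathcal F(\alpha,p)=\mathcal F(\alpha,p;\Omega).
$$
Here $\alpha$ is the damage variable and $p$ is the plastic strain. For $\alpha\in L^1_{\rm loc}$, the precise representative $\alpha^*(x)$ is the limit of the averages of $\alpha$ on $B_r(x)$ as $r\to0$, and is $0$ where this limit does not exist.

We consider displacements, elastic strains and plastic strains such that
$$
\begin{gathered}
Eu_k=e_k+p_k,\qquad Eu=e+p,\\
u_k\overset*\rightharpoonup u\ \text{ in }BD(\Omega),\qquad e_k\rightharpoonup e\ \text{ in }L^1(\Omega;\mathbb S),
\end{gathered}\tag{S}
$$
where $E$ is the symmetrised gradient. The question is which convergence of $\alpha_k$ to $\alpha$ guarantees
$$
\mathcal F(\alpha^*,p)\le\liminf_{k\to\infty}\mathcal F(\alpha_k^*,p_k).\tag{LSC}
$$

### 1.2. Previous results

For scalar $\alpha_k\rightharpoonup\alpha$ in $W^{1,q}$, the best results known to me are the following.

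* **$q>n$.** Crismale [8] derived (LSC) from Reshetnyak's theorem and proved the existence of quasistatic evolutions for the model of Alessi, Marigo and Vidoli [2].
* **$q=n$.** Crismale and Orlando [11, Theorem 1.1] proved (LSC) for products $H=V(a)H_0(x,\xi)$, with $e_k\rightharpoonup e$ in some $L^r$, $r>1$. They deduced the existence of evolutions, and showed that their concentration-compactness method fails for $q<n$.
* **$1<q<n$.** Crismale and Orlando [12] proved (LSC) by slicing, under two restrictions: $H=V(a)|\xi|$ with the Frobenius norm, and $e_k\to e$ *strongly* in $L^2$. As they explain, strong convergence is not available in the construction of evolutions.

Truncation arguments cover the antiplane case [14] and strain gradient plasticity [9]. In [10], Crismale treats $H^1$ damage in a different model, where damage weights a hardening term. The introduction of [10] records that the models considered here still required $q\ge n$.

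### 1.3. New results

**Theorem A.** *Let $H$ be admissible and assume* (S). *Then* (LSC) *holds in each of the following cases:*

(a) *$\alpha_k\rightharpoonup\alpha$ weakly in $W^{1,q}(\Omega;\mathbb R^m)$, with $1\le q<\infty$;*

(b) *$\alpha_k\rightharpoonup\alpha$ weakly in $W^{s,q}(\Omega;\mathbb R^m)$, with $0<s<1$ and $1/s<q<\infty$.*

Part (a) contains the semicontinuity theorems of [11] and [12]. It removes both restrictions of [12] and the product structure, and it includes the endpoint $q=1$. Section 5.3 shows that (b) is false for $sq\le1$, and that weak $L^1$ convergence of $e_k$ cannot be replaced by weak\* convergence as measures.

A mere bound on $\alpha_k$ in $W^{1,1}$ or $BV$ does not give (LSC). The next theorem says exactly where it can fail. For a finite measure $\mu\ge0$ on $\Omega$, let
$$
\Theta_\mu(x)=\limsup_{r\to0}r^{1-n}\mu(B_r(x)),\qquad \Sigma_\mu=\{\Theta_\mu>0\}.
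$$
We write $\alpha_k\xrightarrow{\mu}\alpha$ if $(\alpha_k)$ is bounded in $BV(\Omega;\mathbb R^m)$, $\alpha_k\to\alpha$ in $L^1$, and
$$
\limsup_k|D\alpha_k|(F)\le\mu(F)\quad\text{for every compact }F\subset\Omega .
$$
The last condition holds if $|D\alpha_k|\overset*\rightharpoonup\mu$. Let $J_u$ denote the jump set of $u$.

**Theorem B.** *Let $u\in BD(\Omega)$, $e\in L^1(\Omega;\mathbb S)$, $p=Eu-e$ and $Z=J_u\cap\Sigma_\mu$.*

(i) *If $H$ is admissible,* (S) *holds and $\alpha_k\xrightarrow{\mu}\alpha$, then*
$$\mathcal F(\alpha^*,p;\Omega\setminus Z)\le\liminf_k\mathcal F(\alpha_k^*,p_k).$$

(ii) *For every $\varepsilon>0$ there are scalar Lipschitz functions $\alpha_k\xrightarrow{\mu}0$ and a continuous $V:\mathbb R\to[0,1]$ with $V(0)=1$ such that*
$$\lim_k\int_\Omega V(\alpha_k)\,d|p|\le|p|(\Omega\setminus Z)+\varepsilon .$$

(iii) (LSC) *holds for all data as in* (i) *if and only if $\mu$ and $\mathcal H^{n-1}\llcorner J_u$ are mutually singular.*

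In particular, under a $BV$ bound the absolutely continuous and Cantor parts of $p$ never lose energy.

Finally, **Theorem C** in Section 6 gives the existence of quasistatic evolutions for every $q>1$.

### 1.4. Method

The set where $\alpha_k$ is far from $\alpha$ has small $(n-1)$-dimensional Hausdorff content. It cannot simply be discarded, because $Eu_k$ may concentrate on it [11, Examples 3.1 and 3.7]. We show that every compact set of small content has a cut-off function $\psi$ with small support such that $\int\psi\,dEv$ is small compared with $|Ev|(\mathbb R^n)$, *simultaneously for all* $v\in BD(\mathbb R^n)$. This is Proposition 3.3. It replaces truncation, which is not available in $BD$.

Several ingredients come from elsewhere. Lemma 3.1 is a variant of the Korn–Poincaré inequality of Chambolle, Conti and Francfort [6], and its proof follows their idea. That inequality is used in [5, 7] to fill small cracks for superlinear energies. Our Whitney covering of a level set of a maximal function is in the spirit of Lipschitz truncation [1]. We also use De Giorgi's averaging over layers and the blow-up method of Fonseca and Müller [16]. Combining capacity estimates with tools from fracture was proposed for such models in [10].

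## 2. Preliminaries

Balls are open, and $|A|=\mathcal L^n(A)$. In Sections 2–5, the constants $c,C>0$ depend only on the dimensions unless indicated otherwise. A *rigid motion* is an affine map $b$ with $Eb=0$. The Hausdorff content is
$$
\mathfrak c(A)=\inf\Big\{\sum_l\rho_l^{\,n-1}:A\subset\bigcup_lB_{\rho_l}(y_l)\Big\}.
$$
It is monotone and subadditive, it vanishes on $\mathcal H^{n-1}$-null sets, and $|A|\le C\,\mathfrak c(A)^{n/(n-1)}$. We use the following standard facts.

**(F1)** Let $\gamma\ge0$ be a finite measure and $t>0$. If $A$ is covered by balls $B_\rho(z)$ with $\gamma(B_\rho(z))\ge t\rho^{n-1}$, then $\mathfrak c(A)\le5^{n-1}\gamma(\mathbb R^n)/t$. This follows from Vitali's covering lemma.

**(F2)** [4, Theorem 2.56] Let $A$ be a Borel set and $t>0$. If $\Theta_\mu\ge t$ on $A$, then $\mu(A)\ge ct\,\mathcal H^{n-1}(A)$. If $\Theta_\mu\le t$ on $A$, then $\mu(A)\le Ct\,\mathcal H^{n-1}(A)$. Hence $\Theta_\mu<\infty$ holds $\mathcal H^{n-1}$-a.e., and $\Sigma_\mu$ is $\sigma$-finite for $\mathcal H^{n-1}$.

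**(F3)** [3, §§3–4] For $u\in BD(\Omega)$, the set $J_u$ is countably $\mathcal H^{n-1}$-rectifiable. The measure $Eu\llcorner J_u$ has a nonzero density with respect to $\mathcal H^{n-1}\llcorner J_u$. Moreover, $|Eu|(A\setminus J_u)=0$ for every Borel set $A$ that is $\sigma$-finite for $\mathcal H^{n-1}$. The same is then true of $p=Eu-e$ when $e\in L^1$.

**(F4)** [17, Chapter II] If $B$ is a ball and $u\in BD(B)$, there is a rigid motion $b$ with $\|u-b\|_{L^{n/(n-1)}(B)}\le C|Eu|(B)$.

**(F5)** [4, Theorem 3.78] If $\alpha\in BV$, then $\mathcal H^{n-1}$-a.e. point is a Lebesgue point or a jump point of $\alpha$. At a jump point, $\alpha^*$ is the mean of the two one-sided limits.

## 3. Cut-off functions that almost annihilate symmetrised gradients

**Lemma 3.1.** *Let $B$ be a ball of radius $r$, let $K\subset\mathbb R^n$ be compact, and let $v\in C^1(\mathbb R^n;\mathbb R^n)$. There are a rigid motion $b$ and a Borel set $\omega\subset B$ with*
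$$
|\omega|\le Cr\,\mathfrak c(K\cap B),\qquad \int_{B\setminus\omega}|v-b|\le Cr\int_{B\setminus K}|Ev| .
$$

*Proof.* By scaling, let $B=B_1(0)$. Put $h=\mathfrak c(K\cap B)$, $f=|Ev|\mathbf 1_{B\setminus K}$ and $F=\int f$. For $x,y\in B$, let $\iota(x,y)=1$ if the segment $[x,y]$ meets $K$, and $\iota(x,y)=0$ otherwise. Let $g(x,y)=\int_0^1f((1-t)x+ty)\,dt$. Integration along the segment gives
$$
|(v(y)-v(x))\cdot(y-x)|\le4g(x,y)\qquad\text{if }\iota(x,y)=0.\tag{3.1}
$$
Moreover,
$$
\iint_{B\times B}g\le CF,\qquad \iint_{B\times B}\iota\le Ch.\tag{3.2}
$$
For the first bound, integrate first in $y$ when $t\ge\frac12$, and first in $x$ when $t<\frac12$. For the second, fix $z=y-x\neq0$. If $\iota(x,x+z)=1$, the orthogonal projection of $x$ onto $z^\perp$ lies in the projection of $K\cap B$, which has $(n-1)$-dimensional measure at most $Ch$. So these $x\in B$ form a set of volume at most $Ch$. Now integrate over $|z|<2$.

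Fix small balls $U_0,\dots,U_n\subset B$, depending only on $n$, such that $|\det(z_1-z_0,\dots,z_n-z_0)|\ge c$ whenever $z_i\in U_i$. By (3.2) and Chebyshev's inequality on $U_0\times\dots\times U_n$, we can choose $z_i\in U_i$ such that both
$$
\sum_{i<j}g(z_i,z_j)+\sum_i\int_Bg(z_i,y)\,dy\le C_0F,
$$
$$
\sum_{i<j}\iota(z_i,z_j)+\sum_i\int_B\iota(z_i,y)\,dy\le C_0h,
$$
with $C_0=C_0(n)$. If $C_0h\ge1$, take $\omega=B$. Otherwise $\iota(z_i,z_j)=0$ for all $i<j$, and we set
$$\omega=\{y\in B:\iota(z_i,y)=1\text{ for some }i\}.$$
Then $|\omega|\le C_0h$.

Let $\ell$ be the affine map that agrees with $v$ at $z_0,\dots,z_n$, and let $S=E\ell$. By (3.1), $|S(z_i-z_j)\cdot(z_i-z_j)|\le CF$. By polarisation, $|S(z_i-z_0)\cdot(z_j-z_0)|\le CF$, and so $|S|\le CF$. The rigid motion $b(y)=\ell(y)-Sy$ therefore satisfies $|v(z_i)-b(z_i)|\le CF$.

Let $y\in B\setminus\omega$. Since $(b(y)-b(z_i))\cdot(y-z_i)=0$, (3.1) gives
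$$|(v-b)(y)\cdot(y-z_i)|\le4g(z_i,y)+CF\qquad(i=0,\dots,n).$$
Taking differences bounds $(v-b)(y)\cdot(z_i-z_0)$ for each $i$. Hence $|v-b|(y)\le CF+C\sum_ig(z_i,y)$. Integrate over $B\setminus\omega$. ∎

**Lemma 3.2.** *There is $\Lambda=\Lambda(n)\ge1$ with the following property. Let $K\subset\mathbb R^n$ be compact with $\mathfrak c(K)<h$. Then there are a compact set $K'\supset K$ with $\mathfrak c(K')<\Lambda h$ and a function $\chi\in C_c^\infty(\mathbb R^n;[0,1])$ such that $\chi=1$ on $K$, $\operatorname{supp}\chi\subset K'$, and*
$$
\Big|\int\chi\,Ev\,dx\Big|\le C\int_{K'\setminus K}|Ev|\,dx\qquad\text{for all }v\in C^1(\mathbb R^n;\mathbb R^n).
$$

*Proof.* We may assume $K\ne\emptyset$.

*Step 1: a neighbourhood in which $K$ is sparse.* Cover $K$ by finitely many balls $B_{\rho_l}(y_l)$ with $\sum\rho_l^{n-1}<h$, and put $\gamma=\sum\rho_l^{n-1}\delta_{y_l}$. Let $\theta\in(0,2^{1-n}]$ be a dimensional constant, to be fixed in Step 3. Let $O$ be the union of all balls $B_\rho(z)$ with $\gamma(B_\rho(z))\ge\theta\rho^{n-1}$.

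The set $O$ is open and bounded, and it contains every $B_{2\rho_l}(y_l)$. By (F1), $\mathfrak c(O)<\Lambda h$ with $\Lambda=5^{n-1}/\theta$. Put $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus O)$. We claim that
$$
\mathfrak c\big(K\cap B_{d(x)/2}(x)\big)\le\theta\,(2d(x))^{n-1}\qquad\text{for all }x\in O.\tag{3.3}
$$
Suppose $B_{\rho_l}(y_l)$ meets $B_{d(x)/2}(x)$ at a point $y$. Then $B_{\rho_l}(y)\subset O$, so $\rho_l\le d(y)<\frac32d(x)$, and thus $y_l\in B_{2d(x)}(x)$. The left side of (3.3) is therefore at most $\gamma(B_{2d(x)}(x))$. This ball is not contained in $O$, so (3.3) follows from the definition of $O$.

*Step 2: a Whitney covering.* Apply Vitali's lemma to the balls $B_{d(x)/100}(x)$, $x\in O$. We obtain points $x_i$ and radii $r_i=d(x_i)/10$ such that the balls $B_{r_i/10}(x_i)$ are disjoint and the balls $B_{r_i/2}(x_i)$ cover $O$. Put $B_i=B_{r_i}(x_i)$ and $B_i^*=B_{5r_i}(x_i)\Subset O$. Write $i\sim j$ if $B_i\cap B_j\ne\emptyset$.

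On $B_i^*$ we have $5r_i<d<15r_i$. By comparison of volumes, the balls $B_i^*$ have overlap at most $C$, and each compact subset of $O$ meets only finitely many of them. If $i\sim j$, then $10|r_i-r_j|\le r_i+r_j$. Hence $r_j\le\frac{11}9r_i$ and $B_j\subset B_i^*$, and each index has at most $C$ neighbours. Take the usual partition of unity $\varphi_i\in C_c^\infty(B_i;[0,1])$, with $\sum\varphi_i=1$ on $O$ and $|\nabla\varphi_i|\le C/r_i$.

Define finite sets $I_0\subset I_1\subset I_2$ by
$$
I_0=\{j:B_j^*\cap K\ne\emptyset\},\qquad I_{l+1}=\{i:i\sim j\text{ for some }j\in I_l\}\quad(l=0,1).
$$
Set
$$
\chi=\sum_{i\in I_1}\varphi_i,\qquad K'=\bigcup_{j\in I_2}\overline{B_j^*}\subset O .
$$
Then $\chi=1$ on $B_j$ for every $j\in I_0$, and these balls cover $K$. Only the integral estimate remains to be proved.

*Step 3: local rigid motions.* Given $v$, put $m_i=\int_{B_i^*\setminus K}|Ev|$. Lemma 3.1 on $B_i^*$ and (3.3) give rigid motions $b_i$ and sets $\omega_i$ with
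$$
|\omega_i|\le C\theta r_i^n,\qquad\int_{B_i^*\setminus\omega_i}|v-b_i|\le Cr_im_i,\tag{3.4}
$$
where $C$ does not depend on $\theta$. If $i\notin I_0$, Lemma 3.1 gives $|\omega_i|=0$. Fix $\theta=\theta(n)$ so small that (3.4) forces $|\omega_i|+|\omega_j|\le\frac12|B_j|$ whenever $i\sim j$.

If $\ell$ is affine and $A$ is a subset of a ball $B$ with $|A|\ge\frac12|B|$, then $\int_B|\ell|\le C\int_A|\ell|$. Indeed, for scalar $\ell$ and small $c$, the set $\{|\ell|<c\sup_B|\ell|\}$ occupies at most a quarter of $B$. Applying this with $A=B_j\setminus(\omega_i\cup\omega_j)$ gives
$$
\int_{B_j}|b_i-b_j|\le Cr_j(m_i+m_j)\qquad\text{if }i\sim j.\tag{3.5}
$$

*Step 4: integration by parts.* We have $Eb_i=0$, and $\sum_{j\in I_2}\varphi_j=1$ on $B_i$ for $i\in I_1$. Therefore
$$
\begin{aligned}
\int\chi\,Ev&=-\sum_{i\in I_1}\int\nabla\varphi_i\odot(v-b_i)\\
&=-\sum_{j\in I_2}\int\varphi_j\nabla\chi\odot(v-b_j)-\sum_{j\in I_2}\ \sum_{i\in I_1,\ i\sim j}\int\varphi_j\nabla\varphi_i\odot(b_j-b_i).
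\end{aligned}
$$
In the first sum of the last line, the terms with $j\in I_0$ vanish, because $\nabla\chi=0$ on $B_j$. For $j\notin I_0$ we have $|\omega_j|=0$ and $|\nabla\chi|\le C/r_j$ on $B_j$, so the term has norm at most $Cm_j$ by (3.4). Each term of the double sum has norm at most $C(m_i+m_j)$ by (3.5). By bounded overlap,
$$\Big|\int\chi\,Ev\Big|\le C\sum_{j\in I_2}m_j\le C\int_{K'\setminus K}|Ev|.\qquad∎$$

The right side in Lemma 3.2 does not involve $Ev$ on $K$. This lets us make the constant small by averaging.

**Proposition 3.3.** *Let $K\subset\mathbb R^n$ be compact with $\mathfrak c(K)<h$, and let $N\ge1$ be an integer. There is $\psi\in C_c^\infty(\mathbb R^n;[0,1])$ such that $\psi=1$ on $K$, $\mathfrak c(\operatorname{supp}\psi)<\Lambda^Nh$, and*
$$
\Big|\int\psi\,dEv\Big|\le\frac CN\,|Ev|(\mathbb R^n)\qquad\text{for all }v\in BD(\mathbb R^n).
$$

*Proof.* Apply Lemma 3.2 successively $N$ times. This gives compact sets $K=K_0\subset K_1\subset\dots\subset K_N$ with $\mathfrak c(K_l)<\Lambda^lh$, and functions $\chi_1,\dots,\chi_N$. Put $\psi=\frac1N\sum_l\chi_l$. For smooth $v$,
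$$
\Big|\int\psi\,Ev\Big|\le\frac CN\sum_{l=1}^N\int_{K_l\setminus K_{l-1}}|Ev|\le\frac CN\int_{\mathbb R^n}|Ev| .
$$
Since $\psi$ does not depend on $v$, the general case follows by mollifying $v$. ∎

## 4. A general semicontinuity criterion

Let $\alpha_k,\alpha:\Omega\to\mathbb R^m$ be Borel maps. Call $x\in\Omega$ a *good point* if, for every $\delta>0$, the sets
$$
A_k(x,r,\delta)=\{y\in B_r(x):|\alpha_k(y)-\alpha(x)|>\delta\}
$$
satisfy
$$
\lim_{r\to0}\ \limsup_{k\to\infty}\ r^{1-n}\,\mathfrak c\big(A_k(x,r,\delta)\big)=0 .
$$
Good points remain good along subsequences.

**Theorem 4.1.** *Let $H$ be admissible, assume* (S), *and let $G$ be a Borel set of good points. Then*
$$\mathcal F(\alpha,p;G)\le\liminf_k\mathcal F(\alpha_k,p_k).$$

*Proof. Step 1: reduction to a pointwise inequality.* By (S), $p_k\overset*\rightharpoonup p$. We may assume that the liminf is a finite limit. Along a subsequence, in the sense of measures on $\Omega$,
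$$
\lambda_k:=\mathcal F(\alpha_k,p_k;\cdot)\overset*\rightharpoonup\lambda,\qquad |p_k|+|e_k|\overset*\rightharpoonup\kappa,\qquad(|e_k|-L)^+\overset*\rightharpoonup\kappa_L\quad(L\in\mathbb N).
$$
By the Dunford–Pettis theorem, $\kappa_L(\Omega)\to0$ as $L\to\infty$.

For a Radon measure $\gamma$, write
$$\gamma'(x)=\lim_{r\to0}\frac{\gamma(\overline B_r(x))}{|p|(\overline B_r(x))}.$$
By Besicovitch's differentiation theorem, this limit exists and is finite $|p|$-a.e. Also $p'=dp/d|p|$, and $\int\gamma'\,d|p|\le\gamma(\Omega)$ when $\gamma\ge0$. In particular $\inf_L\kappa_L'=0$ holds $|p|$-a.e.

Fix $x\in G$ at which the derivatives of $\lambda$, $\kappa$, all $\kappa_L$, $\mathcal L^n$ and $p$ exist and are finite, and at which $\inf_L\kappa_L'(x)=0$. Since $\int\lambda'\,d|p|\le\lambda(\Omega)\le\lim_k\lambda_k(\Omega)$, it suffices to prove $\lambda'(x)\ge H(x,\alpha(x),p'(x))$. A lower semicontinuous sublinear function is the supremum of its linear minorants. So we fix $\sigma\in\mathbb S$ with $\sigma:\xi\le H(x,\alpha(x),\xi)$ for all $\xi$, and prove
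$$
\lambda'(x)\ge\sigma:p'(x).\tag{4.1}
$$

*Step 2: test functions and radii.* Write $B_r=B_r(x)$ and $M_r=|p|(\overline B_r)$. Since $(\mathcal L^n)'(x)<\infty$, the ratio $r^n/M_r$ is bounded as $r\to0$. It follows that
$$
M_{r/2}\ge2^{-n-1}M_r\tag{4.2}
$$
along some sequence $r\to0$. Otherwise we would have $M_{2^{-j}r_0}\le2^{-(n+1)j}M_{r_0}$ for some $r_0$ and all $j$, contradicting that bound. From now on $r$ belongs to this sequence and $\overline B_r\subset\Omega$.

Fix a radially nonincreasing $\varphi\in C_c^\infty(B_1(0);[0,1])$ equal to $1$ on $\overline B_{1/2}(0)$, and put $\varphi_r(y)=\varphi((y-x)/r)$. The sets $\{\varphi_r\ge t\}$, $0<t\le1$, are closed balls centred at $x$ of radius less than $r$. The layer-cake formula and (4.2) give, as $r\to0$,
$$
\frac{\int\varphi_r\,d\lambda}{\int\varphi_r\,d|p|}\to\lambda'(x),\qquad\frac{\int\varphi_r\,dp}{\int\varphi_r\,d|p|}\to p'(x),\qquad\int\varphi_r\,d|p|\ge2^{-n-1}M_r.\tag{4.3}
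$$

*Step 3: removing the bad set.* Fix $\varepsilon>0$ and positive integers $N,L$. By the lower semicontinuity of $H$ and the compactness of the unit sphere of $\mathbb S$, there is $\delta>0$ such that
$$
H(y,a,\xi)\ge\sigma:\xi-\varepsilon|\xi|\qquad\text{if }|y-x|\le\delta,\ \ |a-\alpha(x)|\le\delta,\ \ \xi\in\mathbb S.\tag{4.4}
$$
For $r<\delta$, put
$$
A_k=A_k(x,r,\delta),\qquad h_r=r^n+\limsup_k\mathfrak c(A_k),\qquad\tau_r=\frac{(\Lambda^Nh_r)^{1/(n-1)}}r .
$$
Since $x$ is good, $\tau_r\to0$ as $r\to0$.

Fix $r$. Choose compact sets $K_k\subset A_k$ with $|p_k|(A_k\setminus K_k)\le1/k$. For large $k$ we have $\mathfrak c(K_k)<h_r$. Let $\psi_k$ be given by Proposition 3.3 for $K_k$, $h_r$ and $N$. Then $|\operatorname{supp}\psi_k|\le C(\tau_rr)^n$. Using $H\ge0$, then (4.4) and $\psi_k=1$ on $K_k$, we get
$$
\begin{aligned}
\int\varphi_r\,d\lambda_k&\ge\int_{B_r\setminus A_k}\varphi_r(1-\psi_k)\,d\lambda_k\\
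&\ge\sigma:\int\varphi_r\,dp_k-|\sigma|\Big|\int\varphi_r\psi_k\,dp_k\Big|-\varepsilon|p_k|(B_r)-\frac{|\sigma|}k .
\end{aligned}\tag{4.5}
$$

*Step 4: the error term.* By (F4), we can subtract a rigid motion from $u_k$ to obtain $v_k$ with $Ev_k=Eu_k$ on $B_r$ and $\|v_k\|_{L^{n/(n-1)}(B_r)}\le C|Eu_k|(B_r)$. Then $\varphi_rv_k\in BD(\mathbb R^n)$ and $|E(\varphi_rv_k)|(\mathbb R^n)\le C|Eu_k|(B_r)$. We have
$$
\int\varphi_r\psi_k\,dp_k=\int\psi_k\,dE(\varphi_rv_k)-\int\psi_k\nabla\varphi_r\odot v_k\,dy-\int\varphi_r\psi_ke_k\,dy .
$$
Estimate the first term by Proposition 3.3, the second by Hölder's inequality, and the third by $|e_k|\le L+(|e_k|-L)^+$. This yields
$$
\Big|\int\varphi_r\psi_k\,dp_k\Big|\le C\Big(\frac1N+\tau_r\Big)|Eu_k|(B_r)+CL\tau_r^nr^n+\int_{B_r}(|e_k|-L)^+dy .
$$
Insert this in (4.5) and let $k\to\infty$:
$$
\int\varphi_r\,d\lambda\ge\sigma:\int\varphi_r\,dp-\varepsilon\kappa(\overline B_r)-C|\sigma|\Big[\Big(\frac1N+\tau_r\Big)\kappa(\overline B_r)+L\tau_r^nr^n+\kappa_L(\overline B_r)\Big].
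$$
Divide by $\int\varphi_r\,d|p|$ and let $r\to0$. By (4.3) and the boundedness of $r^n/M_r$,
$$
\lambda'(x)\ge\sigma:p'(x)-C\varepsilon\kappa'(x)-C|\sigma|\Big[\frac{\kappa'(x)}N+\kappa_L'(x)\Big].
$$
Since $\varepsilon$, $N$ and $L$ are arbitrary, (4.1) follows. ∎

## 5. Proofs of Theorems A and B

In this section, good points and the sets $A_k(x,r,\delta)$ refer to the Borel maps $\alpha_k^*$ and $\alpha^*$.

### 5.1. Proof of Theorem B

**(i)** We show that every Lebesgue point $x\notin\Sigma_\mu$ of $\alpha$ is good. The argument is the classical proof of the boxing inequality.

Let $\delta>0$ and $\overline B_{2r}(x)\subset\Omega$. Take $\eta\in C_c^1(B_{2r}(x);[0,1])$ with $\eta=1$ on $B_r(x)$ and $|\nabla\eta|\le2/r$. The function $g_k=\eta\,|\alpha_k-\alpha^*(x)|$ belongs to $BV(\mathbb R^n)$, and
$$
|Dg_k|(\mathbb R^n)\le C|D\alpha_k|(B_{2r}(x))+\frac2r\int_{B_{2r}(x)}|\alpha_k-\alpha^*(x)| .
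$$
By the coarea formula there is $t\in(0,\delta)$ such that the bounded set $F_k=\{g_k>t\}$ has perimeter $P(F_k)\le|Dg_k|(\mathbb R^n)/\delta$.

By (F5), at $\mathcal H^{n-1}$-a.e. $y\in A_k(x,r,\delta)$, either the Lebesgue value or a one-sided limit of $\alpha_k$ is at distance greater than $\delta$ from $\alpha^*(x)$. So $F_k$ has lower density at least $\frac12$ at $y$. By continuity in the radius, there is $\rho>0$ with $|F_k\cap B_\rho(y)|=\frac14|B_\rho(y)|$. The relative isoperimetric inequality gives $P(F_k;B_\rho(y))\ge c\rho^{n-1}$.

By (F1), $\mathfrak c(A_k(x,r,\delta))\le CP(F_k)$. Hence
$$
\limsup_k\frac{\mathfrak c(A_k(x,r,\delta))}{r^{n-1}}\le\frac C\delta\Big(\frac{\mu(\overline B_{2r}(x))}{r^{n-1}}+\frac1{r^n}\int_{B_{2r}(x)}|\alpha-\alpha^*(x)|\Big).
$$
The right side tends to $0$ with $r$, so $x$ is good.

For any ball $B\Subset\Omega$ we have $|D\alpha|(B)\le\mu(\overline B)$. By Poincaré's inequality, every jump point of $\alpha$ therefore lies in $\Sigma_\mu$. By (F5), $\mathcal H^{n-1}$-a.e. point of $\Omega\setminus\Sigma_\mu$ is thus a Lebesgue point of $\alpha$, and hence good. By (F2) and (F3), $|p|$ vanishes on $\mathcal H^{n-1}$-null sets and on $\Sigma_\mu\setminus J_u$. Theorem 4.1 now gives (i).

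**(ii)** If $|p|(Z)=0$, take $\alpha_k=0$. Otherwise, by (F3) and inner regularity, there are $t>0$ and a nonempty compact set $\Gamma\subset Z\cap\{\Theta_\mu\ge t\}$, contained in finitely many Lipschitz graphs, with $|p|(Z\setminus\Gamma)<\varepsilon$. By (F2), there is $\delta>0$ with $2\delta\,\mathcal H^{n-1}\llcorner\Gamma\le\mu$. Put
$$
\alpha_k=\delta\,(1-k\operatorname{dist}(\cdot,\Gamma))^+,\qquad V(a)=(1-|a|/\delta)^+ .
$$
Every compact $\Gamma'\subset\Gamma$ is a Lipschitz image of a bounded subset of $\mathbb R^{n-1}$. By the theorem on Minkowski content [15, 3.2.39],
$$k\,|\{\operatorname{dist}(\cdot,\Gamma')<1/k\}|\to2\mathcal H^{n-1}(\Gamma').$$
Taking $\Gamma'=\Gamma$ shows that $\alpha_k$ is bounded in $BV$ and tends to $0$ in $L^1$. For compact $F\subset\Omega$, take $\Gamma'=\Gamma\cap\{\operatorname{dist}(\cdot,F)\le\rho\}$ and let $\rho\to0$. This gives
$$\limsup_k|D\alpha_k|(F)\le2\delta\,\mathcal H^{n-1}(\Gamma\cap F)\le\mu(F).$$
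So $\alpha_k\xrightarrow{\mu}0$. Finally, $V(\alpha_k)\to\mathbf 1_{\Omega\setminus\Gamma}$ pointwise, and (ii) follows by dominated convergence.

**(iii)** Use (i) in one direction, and (ii) with $u_k=u$, $e_k=e$ in the other. They show that (LSC) holds for all data if and only if $|p|(Z)=0$. By (F3), this is equivalent to $\mathcal H^{n-1}(Z)=0$.

If $\mu\perp\mathcal H^{n-1}\llcorner J_u$, then $\mathcal H^{n-1}$-almost all of $J_u$ lies in a $\mu$-null Borel set. By (F2), such a set meets $\Sigma_\mu$ in an $\mathcal H^{n-1}$-null set, so $\mathcal H^{n-1}(Z)=0$. Conversely, (F2) and the $\sigma$-finiteness of $J_u$ give $\mu(J_u\setminus\Sigma_\mu)=0$. So $\mathcal H^{n-1}(Z)=0$ implies $\mu\perp\mathcal H^{n-1}\llcorner J_u$. ∎

### 5.2. Proof of Theorem A

Since $H\ge0$, it suffices to prove (LSC) on each open set compactly contained in $\Omega$. By the compact Sobolev embeddings, we may therefore assume that $\Omega$ is bounded and $\alpha_k\to\alpha$ in $L^1(\Omega)$. We may also assume that the liminf is a limit.

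**(a)** The gradients $\nabla\alpha_k$ converge weakly in $L^1$. By the Dunford–Pettis theorem, along a subsequence $|\nabla\alpha_k|\rightharpoonup g$ in $L^1(\Omega)$. Thus $\alpha_k\xrightarrow{\mu}\alpha$ with $\mu=g\mathcal L^n$. Since $|J_u|=0$, Theorem B(iii) applies.

**(b)** Here constants may also depend on $s$ and $q$. For $\beta\in W^{s,q}(\Omega;\mathbb R^m)$, define the finite measure
$$
\mu_\beta(A)=\int_A\int_\Omega\frac{|\beta(y)-\beta(z)|^q}{|y-z|^{n+sq}}\,dz\,dy .
$$
Write $(\beta)_B$ for the average of $\beta$ over $B$. For a ball $B\subset\Omega$ of radius $\rho$, Jensen's inequality gives
$$\frac1{|B|}\int_B|\beta-(\beta)_B|\le C\big(\rho^{sq-n}\mu_\beta(B)\big)^{1/q}.$$
Suppose that $B_r(y)\subset\Omega$ and $\mu_\beta(B_\rho(y))\le L\rho^{n-1}$ for all $\rho\le r$. Since $s>1/q$, summation over dyadic radii shows that $y$ is a Lebesgue point of $\beta$ and
$$
|\beta^*(y)-(\beta)_{B_r(y)}|\le CL^{1/q}r^{s-1/q}.\tag{5.1}
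$$
In particular, by (F2), $\mathcal H^{n-1}$-a.e. point is a Lebesgue point of $\beta$.

Along a subsequence, $\mu_{\alpha_k}\overset*\rightharpoonup\mu$. Let $x$ be a Lebesgue point of $\alpha$ with $\Theta_\mu(x)<\infty$. This holds at $\mathcal H^{n-1}$-a.e. point, and hence $|p|$-a.e. Fix $\delta,L>0$. For each sufficiently small $r$, all large $k$ satisfy
$$
CL^{1/q}r^{s-1/q}+\frac1{|B_r(x)|}\int_{B_{2r}(x)}|\alpha_k-\alpha^*(x)|<\delta .
$$
By (5.1), each $y\in A_k(x,r,\delta)$ then has a radius $\rho\le r$ with $\mu_{\alpha_k}(B_\rho(y))>L\rho^{n-1}$. By (F1), $\mathfrak c(A_k(x,r,\delta))\le C\mu_{\alpha_k}(B_{2r}(x))/L$. Therefore
$$\limsup_{r\to0}\limsup_k\ r^{1-n}\mathfrak c(A_k(x,r,\delta))\le C\,\Theta_\mu(x)/L .$$
Letting $L\to\infty$ shows that $x$ is good. Theorem 4.1 concludes the proof. ∎

### 5.3. Sharpness

In both examples, $H(x,a,\xi)=|1-a|\,|\xi|$.

*The condition $sq>1$.* On $\Omega=(-1,1)^n$, take $u_k=u=(0,\mathbf 1_{\{x_1>0\}},0,\dots,0)$, $e_k=0$ and $\alpha_k=(1-k|x_1|)^+$. Then $\alpha_k\to0$ in $L^q$. By scaling, the $q$-th power of its $W^{s,q}$ seminorm is $O(k^{sq-1})$. So $\alpha_k\rightharpoonup0$ in $W^{s,q}$ whenever $0<s<1$, $q\ge1$ and $sq\le1$. But $\mathcal F(\alpha_k,p)=0<\mathcal F(0,p)$.

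*The convergence of $e_k$.* Let $1\le q<n$. Divide $\Omega=(0,1)^n$ into $k^n$ equal cubes. Let $U_k$ be the union of the balls of radius $\rho_k<1/(4k)$ about their centres, where $k^n\rho_k^{n-q}\to0$. There are smooth functions $\alpha_k$, equal to $1$ on $U_k$, with $\alpha_k\to0$ strongly in $W^{1,q}$. Fix $\xi\ne0$, and take $u_k=0$ and $p_k=-e_k=\xi\,\mathbf 1_{U_k}/|U_k|$. Then $e_k$ is bounded in $L^1$ and $e_k\overset*\rightharpoonup-\xi\mathcal L^n$ as measures. But $\mathcal F(\alpha_k,p_k)=0<\mathcal F(0,\xi\mathcal L^n)$.

## 6. Quasistatic evolutions for every $q>1$

Let $\Omega$ now be a bounded connected Lipschitz domain with outer normal $\nu$. Let $\Gamma_D\subset\partial\Omega$ be nonempty and relatively open. Fix $1<q<\infty$, put $X=W^{1,q}(\Omega;[0,1])$, and assume the following.

* $\mathbb C(a)$ is a symmetric positive definite operator on $\mathbb S$, continuous and nondecreasing in $a\in[0,1]$.
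* $D:[0,1]\to[0,\infty)$ is continuous.
* $H:(\Omega\cup\Gamma_D)\times[0,1]\times\mathbb S\to[0,\infty]$ is admissible and nondecreasing in $a$, and $H(x,a,\xi)\ge c|\xi|$ for some $c>0$.

Constants may now depend on these data. For $\alpha\in X$, let $\mathcal F(\alpha,p)$ denote the integral over $\Omega\cup\Gamma_D$, computed with $\alpha^*$ in $\Omega$ and with the trace of $\alpha$ on $\Gamma_D$. Let
$$
\mathcal E(\alpha,e)=\int_\Omega\Big(\tfrac12\mathbb C(\alpha)e:e+D(\alpha)+|\nabla\alpha|^q\Big)dx .
$$
For $w\in H^1(\mathbb R^n;\mathbb R^n)$, let $\mathcal A(w)$ be the set of triples $(u,e,p)\in BD(\Omega)\times L^2(\Omega;\mathbb S)\times\mathcal M_b(\Omega\cup\Gamma_D;\mathbb S)$ with
$$
Eu=e+p\ \text{ in }\Omega,\qquad p=(w-u)\odot\nu\,\mathcal H^{n-1}\ \text{ on }\Gamma_D .
$$
On such measures $p$, the functional $\mathcal F$ is subadditive in $p$ and nondecreasing in $\alpha$.

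A state $(\alpha,u,e,p)\in X\times\mathcal A(w)$ is *stable for $w$* if
$$
\mathcal E(\alpha,e)\le\mathcal E(\hat\alpha,\hat e)+\mathcal F(\hat\alpha,\hat p-p)
$$
for all $(\hat\alpha,\hat u,\hat e,\hat p)\in X\times\mathcal A(w)$ with $\hat\alpha\le\alpha$. The dissipation of an evolution is
$$
\operatorname{Diss}(t)=\sup\Big\{\sum_{j=1}^M\mathcal F\big(\alpha(s_j),p(s_j)-p(s_{j-1})\big):0=s_0<\dots<s_M=t\Big\}.
$$
We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\Omega;\mathbb S)$.

**Theorem C.** *Let $w\in AC([0,T];H^1(\mathbb R^n;\mathbb R^n))$. Every state that is stable for $w(0)$ is the initial value of an evolution $t\mapsto(\alpha,u,e,p)(t)\in X\times\mathcal A(w(t))$ such that, for every $t\in[0,T]$:*

1. *$\alpha(t)\le\alpha(s)$ for all $s\le t$;*
2. *the state at time $t$ is stable for $w(t)$;*
3. *with $\sigma=\mathbb C(\alpha)e$,*
$$
\mathcal E(\alpha(t),e(t))+\operatorname{Diss}(t)=\mathcal E(\alpha(0),e(0))+\int_0^t\langle\sigma(s),E\dot w(s)\rangle\,ds .\tag{6.1}
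$$

To impose plastic incompressibility, take $H=+\infty$ when $\operatorname{tr}\xi\ne0$, and take $p(0)$ trace-free. Thus Theorem C extends [11, Theorem 5.2] from $q=n$ to all $q>1$. The proof follows the time-discretisation scheme of [8, 13], with Theorem A as the new ingredient.

We say that states *converge* if their components converge weakly in $W^{1,q}$, weakly\* in $BD$, weakly in $L^2$ and weakly\* in $\mathcal M_b$, respectively. The energy $\mathcal E$ is lower semicontinuous for this convergence.

**Lemma 6.1.** *Let $w_k\to w$ in $H^1$ and $(\alpha_k,u_k,e_k,p_k)\in X\times\mathcal A(w_k)$.*

(a) *If $\mathcal E(\alpha_k,e_k)$ and $\|p_k\|_{\mathcal M_b}$ are bounded, a subsequence converges to a state in $X\times\mathcal A(w)$.*

(b) *If the states converge to $(\alpha,u,e,p)$, then $\mathcal F(\alpha,p)\le\liminf_k\mathcal F(\alpha_k,p_k)$.*

(c) *If the states converge and are stable for $w_k$, their limit is stable for $w$.*

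(d) *A state that is stable for $w$ is determined by $\alpha$, $p$ and $w$.*

*Proof.* Let $B\supset\overline\Omega$ be a ball and $\Omega'=B\setminus(\partial\Omega\setminus\Gamma_D)$. This set is open, and $\Omega\cup\Gamma_D$ is relatively closed in it. Extend $u_k,e_k,p_k$ to $B\setminus\overline\Omega$ by $w_k,Ew_k,0$. By the trace theorem in $BD$, membership in $\mathcal A(w_k)$ is equivalent to $Eu_k=e_k+p_k$ in $\Omega'$.

(a) The Poincaré inequality [17]
$$\|u\|_{L^1(\Omega)}\le C\big(|Eu|(\Omega)+\|u\|_{L^1(\Gamma_D)}\big)\tag{6.2}$$
and the bound $|z\odot\nu|\ge|z|/\sqrt2$ show that $u_k$ is bounded in $BD(\Omega)$. Extract a convergent subsequence and pass to the limit in $Eu_k=e_k+p_k$ on $\Omega'$.

(b) Extend $\alpha_k$ and $\alpha$ by a bounded linear extension operator. The precise representatives of the extensions agree $\mathcal H^{n-1}$-a.e. on $\Gamma_D$ with the traces. For $(x,a)\notin(\Omega\cup\Gamma_D)\times[0,1]$, put $H(x,a,\xi)=+\infty$ if $\xi\ne0$ and $H(x,a,0)=0$. This integrand is admissible on $\Omega'$, and Theorem A applies there.

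(c) Let $(\hat\alpha,\hat u,\hat e,\hat p)$ be a competitor for the limit. Put $z=\hat e-e$ and $\hat\alpha_k=\min\{\hat\alpha,\alpha_k\}$. Test the stability of the $k$-th state with
$$(\hat\alpha_k,\ u_k+\hat u-u,\ e_k+z,\ p_k+\hat p-p).$$
We have $\mathcal F(\hat\alpha_k,\hat p-p)\le\mathcal F(\hat\alpha,\hat p-p)$. Also, almost everywhere,
$$|\nabla\alpha_k|^q-|\nabla\hat\alpha_k|^q=|\nabla\max\{\alpha_k,\hat\alpha\}|^q-|\nabla\hat\alpha|^q .$$
Therefore
$$
\begin{aligned}
&\tfrac12\big\|(\mathbb C(\alpha_k)-\mathbb C(\hat\alpha_k))^{1/2}e_k\big\|_2^2+\int_\Omega\Big(D(\alpha_k)-D(\hat\alpha_k)+|\nabla\max\{\alpha_k,\hat\alpha\}|^q-|\nabla\hat\alpha|^q\Big)\\
&\qquad\le\big\langle\mathbb C(\hat\alpha_k)(e_k+\tfrac12z),z\big\rangle+\mathcal F(\hat\alpha,\hat p-p).
\end{aligned}
$$
The coefficients multiplying $e_k$ are bounded and converge in measure, so their products with $e_k$ converge weakly in $L^2$. Moreover, $\max\{\alpha_k,\hat\alpha\}\rightharpoonup\alpha$ in $W^{1,q}$. By weak lower semicontinuity of norms, the inequality passes to the limit. The result is the stability inequality for $(\alpha,u,e,p)$.

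(d) By stability, $e$ minimises the strictly convex functional $\mathcal E(\alpha,\cdot)$ over the affine set of elastic strains compatible with $p$ and $w$. So $e$ is unique, and then $u$ is unique by (6.2). ∎

*Proof of Theorem C. Step 1: discrete evolutions.* Fix $k$ and let $t^i=iT/k$. Starting from the initial state, let $(\alpha^i,u^i,e^i,p^i)$ minimise
$$\mathcal E(\alpha,e)+\mathcal F(\alpha,p-p^{i-1})$$
over $X\times\mathcal A(w(t^i))$, subject to $\alpha\le\alpha^{i-1}$. With $\Delta^i=w(t^i)-w(t^{i-1})$, the competitor
$$(\alpha^{i-1},\ u^{i-1}+\Delta^i,\ e^{i-1}+E\Delta^i,\ p^{i-1})\tag{6.3}$$
has finite cost. A minimiser exists by Lemma 6.1(a) and (b), where (b) is applied to the differences of triples, which lie in $\mathcal A(\Delta^i)$.

The minimiser is stable for $w(t^i)$. This follows from minimality and from the inequality, valid for $\hat\alpha\le\alpha^i$,
$$
\mathcal F(\hat\alpha,\hat p-p^{i-1})\le\mathcal F(\hat\alpha,\hat p-p^i)+\mathcal F(\alpha^i,p^i-p^{i-1}).
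$$

Let $\tau_k(t)$ be the largest node $t^i\le t$. Let $(\alpha_k,u_k,e_k,p_k)(t)$ be the state at that node, and put $\sigma_k=\mathbb C(\alpha_k)e_k$. Comparison with (6.3) and summation give
$$
\begin{aligned}
&\mathcal E(\alpha_k(t),e_k(t))+\sum_{0<t^i\le t}\mathcal F(\alpha^i,p^i-p^{i-1})\\
&\qquad\le\mathcal E(\alpha(0),e(0))+\int_0^{\tau_k(t)}\langle\sigma_k,E\dot w\rangle\,ds+C\sum_i\|E\Delta^i\|_2^2 .
\end{aligned}\tag{6.4}
$$
The last sum tends to $0$, because $w$ is absolutely continuous. From (6.4) we get $\sup_t\|e_k(t)\|_2^2\le C+C\sup_t\|e_k(t)\|_2$. Hence the energies and the total variations in time of $p_k$ are uniformly bounded. By monotonicity, the total variation in time of $\alpha_k$ in $L^1$ is at most $|\Omega|$.

*Step 2: the limit.* We use Helly's theorem [13, Lemma 7.2]: a bounded sequence of maps of uniformly bounded variation, with values in the dual of a separable Banach space, has a subsequence that converges weakly\* at every time to a map of bounded variation. Apply it to $p_k$ and to $\alpha_k$, viewed as measures. With the energy bound, we get $p_k(t)\overset*\rightharpoonup p(t)$ and $\alpha_k(t)\rightharpoonup\alpha(t)$ in $W^{1,q}$ for every $t$.

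By Lemma 6.1(a), (c) and (d), the whole state converges at every $t$ along the same subsequence, and the limit is stable for $w(t)$. Properties 1 and 2 follow. Also $\sigma_k(t)\rightharpoonup\sigma(t)$ in $L^2$, so the integrals in (6.4) converge by dominated convergence.

*Step 3: the inequality "$\le$" in (6.1).* For a partition $0=s_0<\dots<s_M=t$, subadditivity and monotonicity give
$$
\sum_j\mathcal F\big(\alpha_k(s_j),p_k(s_j)-p_k(s_{j-1})\big)\le\sum_{0<t^i\le t}\mathcal F(\alpha^i,p^i-p^{i-1}).
$$
Insert this in (6.4) and let $k\to\infty$, applying Lemma 6.1(b) to each term on the left. Then take the supremum over partitions.

*Step 4: the inequality "$\ge$" in (6.1).* Let $s_j=jt/M$ and $\Delta_j=w(s_j)-w(s_{j-1})$. Test the stability at time $s_{j-1}$ with
$$(\alpha(s_j),\ u(s_j)-\Delta_j,\ e(s_j)-E\Delta_j,\ p(s_j)).$$
Summing over $j$ gives
$$
\mathcal E(\alpha(0),e(0))+\sum_j\int_{s_{j-1}}^{s_j}\langle\sigma(s_j),E\dot w(s)\rangle\,ds\le\mathcal E(\alpha(t),e(t))+\operatorname{Diss}(t)+C\sum_j\|E\Delta_j\|_2^2 .
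$$
The maps $\alpha:[0,T]\to L^1$ and $p:[0,T]\to\mathcal M_b$ have bounded variation, so both are continuous outside a countable set. At every time outside that set, Lemma 6.1(a), (c) and (d) show that $e$, and hence $\sigma$, is weakly continuous in $L^2$. Let $M\to\infty$ and use dominated convergence. This gives "$\ge$" in (6.1). ∎

## References

1. E. Acerbi, N. Fusco, Semicontinuity problems in the calculus of variations, *Arch. Rational Mech. Anal.* 86 (1984).
2. R. Alessi, J.-J. Marigo, S. Vidoli, Gradient damage models coupled with plasticity and nucleation of cohesive cracks, *Arch. Ration. Mech. Anal.* 214 (2014).
3. L. Ambrosio, A. Coscia, G. Dal Maso, Fine properties of functions with bounded deformation, *Arch. Rational Mech. Anal.* 139 (1997).
4. L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.
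5. F. Cagnetti, A. Chambolle, L. Scardia, Korn and Poincaré–Korn inequalities for functions with a small jump set, *Math. Ann.* 383 (2022).
6. A. Chambolle, S. Conti, G. Francfort, Korn–Poincaré inequalities for functions with a small jump set, *Indiana Univ. Math. J.* 65 (2016).
7. A. Chambolle, S. Conti, F. Iurlano, Approximation of functions with small jump sets and existence of strong minimizers of Griffith's energy, *J. Math. Pures Appl.* 128 (2019); arXiv:1710.01929.
8. V. Crismale, Globally stable quasistatic evolution for a coupled elastoplastic-damage model, *ESAIM Control Optim. Calc. Var.* 22 (2016).
9. V. Crismale, Globally stable quasistatic evolution for strain gradient plasticity coupled with damage, *Ann. Mat. Pura Appl.* 196 (2017).
10. V. Crismale, Energetic solutions for the coupling of associative plasticity with damage in geomaterials, arXiv:2109.08450.
11. V. Crismale, G. Orlando, A Reshetnyak-type lower semicontinuity result for linearised elasto-plasticity coupled with damage in $W^{1,n}$, *NoDEA* 25:16 (2018); arXiv:1707.03801.
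12. V. Crismale, G. Orlando, A lower semicontinuity result for linearised elasto-plasticity coupled with damage in $W^{1,\gamma}$, $\gamma>1$, *Math. Eng.* 2 (2020), 101–118; arXiv:1909.09615.
13. G. Dal Maso, A. DeSimone, M. G. Mora, Quasistatic evolution problems for linearly elastic–perfectly plastic materials, *Arch. Ration. Mech. Anal.* 180 (2006).
14. G. Dal Maso, G. Orlando, R. Toader, Fracture models for elasto-plastic materials as limits of gradient damage models coupled with plasticity: the antiplane case, *Calc. Var. Partial Differential Equations* 55:45 (2016).
15. H. Federer, *Geometric Measure Theory*, Springer, 1969.
16. I. Fonseca, S. Müller, Relaxation of quasiconvex functionals in $BV(\Omega,\mathbb R^p)$ for integrands $f(x,u,\nabla u)$, *Arch. Rational Mech. Anal.* 123 (1993).
17. R. Temam, *Problèmes mathématiques en plasticité*, Gauthier-Villars, 1983.
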